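\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\title[Hypertranscendence without Galois theory]{Hypertranscendence over elliptic function fields without Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A06, 12H05}
\keywords{Difference equations, elliptic functions, hypertranscendence, differential forms.}

\begin{abstract}
De Shalit, Hardouin and Roques proved that a Laurent series solving a linear $q$-difference equation over a field $K$ of elliptic functions is differentially algebraic exactly when it belongs to $K[z,z^{-1},\zeta]$, where $\zeta$ is the Weierstrass zeta function. We give a short, self-contained proof of their theorem. We keep their monodromy argument for consistent linear systems. Everything else, including parametrized Picard--Vessiot theory, Cassidy's theorem and the separate study of first order equations, is replaced by a computation with differential forms and by linear algebra. Equations of all orders are treated at once.
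\end{abstract}

\maketitle

\section{Introduction}

H\"older's theorem \cite{Hol}, that the Gamma function satisfies no algebraic differential equation over $\C(z)$, is a consequence of the functional equation $\Gamma(z+1)=z\Gamma(z)$. It is the oldest instance of the principle that solutions of linear difference equations are rarely differentially algebraic. Over $\C(z)$, Adamczewski, Dreyfus and Hardouin \cite{ADH} established this principle for equations of any order. They showed, for example, that if $q\in\C^\times$ is not a root of unity, then a differentially algebraic Laurent series which solves a linear $q$-difference equation over $\C(z)$ is rational.

De Shalit, Hardouin and Roques \cite{dSHR} found the corresponding statement for multiplication by an integer on an elliptic curve. The purpose of this paper is to give a simpler proof of their theorem. We use their notation.

\bigskip

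Fix a lattice $\Lambda_0\subset\C$ and an integer $q\ge2$. Write $K_\Lambda$ for the field of $\Lambda$-elliptic functions, and $K$ for the union of the $K_\Lambda$ over the sublattices $\Lambda\subset\Lambda_0$ of finite index. Expansion at $0$ embeds $K$ in $F=\C((z))$. On both fields, $\phi f(z)=f(qz)$ is an automorphism and $\partial=d/dz$ is a derivation, and
\begin{equation}\label{eq:comm}
\partial\phi=q\phi\partial .
\end{equation}
An element $f\in F$ is \emph{$\partial$-algebraic} over $K$ if $f,\partial f,\partial^2f,\dots$ are algebraically dependent over $K$, and \emph{hypertranscendental} otherwise. With $\zeta$ the Weierstrass zeta function of $\Lambda_0$, put
\[
S_0=K[z,\zeta],\qquad S=K[z,z^{-1},\zeta].
\]

\begin{thm*}[Theorem \ref{thm:main}]
Let $f\in F$ satisfy $\sum_{i=0}^{k}a_i\phi^if=0$, where the $a_i\in K$ are not all zero. Then $f$ is $\partial$-algebraic over $K$ if and only if $f\in S$.
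\end{thm*}

The ring $S$ had appeared earlier in de Shalit's work on pairs of difference operators \cite{dS21,dS25}. The only previous proof of the theorem that we know is the one in \cite{dSHR}. Like \cite{AS,ADH}, it rests on the parametrized Galois theory of Hardouin and Singer \cite{HS}, which requires a differentially closed field of constants and a descent back to $\C$. It treats rank one by divisors, and irreducible systems by Cassidy's theorem on Zariski dense subgroups of simple groups \cite{Cas}. An induction then leaves inhomogeneous equations of order one, which are settled by a long case analysis in \cite[Appendix A]{dSHR}.

None of these steps is needed here. We show directly that a polynomial differential equation for $f$ gives rise to a \emph{linear} differential system, in the following sense (the terms are defined in \S\ref{sec:prelim}).

\begin{thm*}[Theorem \ref{thm:embed}]
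Let $W\subset F$ be a finite dimensional $\phi$-stable $K$-subspace spanned by $\partial$-algebraic elements. Then $W$ is isomorphic to a $\phi$-submodule of a $(\phi,\partial)$-module over $K$.
\end{thm*}

\bigskip

In Section \ref{sec:monodromy} we show that the differential system of a $(\phi,\partial)$-module over $K$ has a fundamental matrix over $S_0$. This result and its proof by monodromy are due to de Shalit, Hardouin and Roques \cite[\S\S6, 8]{dSHR}, and its genus zero counterpart is due to Sch\"afke and Singer \cite{SS}. We include a condensed proof, and we apply the result twice.

Section \ref{sec:forms} contains the main new step. A basis $u$ of $W$ solves a system $\phi u=Au$. We adjoin a fundamental matrix $X$ of this system whose entries are differential indeterminates. Modulo $\phi$-constants one has $du=\theta u$, where $\theta=dX\cdot X^{-1}$. Since $u$ is $\partial$-algebraic, the derivatives of $\theta$ span a finite dimensional space over $K$, and this produces a first $(\phi,\partial)$-module. In Section \ref{sec:integrability} we use its solutions to put a connection on $W$, with coefficients in a polynomial ring over $S_0$. The Jordan--H\"older theorem shows that $W$ generates a finite dimensional $K$-space under this connection, which is the module of Theorem \ref{thm:embed}. Section \ref{sec:conclusion} deduces the Main Theorem.

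\bigskip

Experts will recognize several ingredients of Section \ref{sec:forms}. Linearizing algebraic relations by differentials and their Lie derivatives is the method of Ax \cite{Ax} and Rosenlicht \cite{Ros}, and Ogawara \cite{Oga} used differentials in place of Galois theory for first order difference equations. The matrix $X$ is the starting point for the construction of parametrized Picard--Vessiot rings in \cite{HS}. Unlike that construction, we take no quotient, and we allow new constants. Finally, the module that we obtain is suggested by the fact that the Lie algebra of an algebraic $D$-group carries a connection; see \cite{Bui} and \cite[\S2.3]{BP}. We use no result from these works. The prerequisites are basic field theory, the local existence theorem for linear differential equations, and the classical facts recalled in \S\ref{subsec:elliptic}.

\section{Elliptic functions and difference modules}\label{sec:prelim}

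\subsection{The field $K$ and the ring $S_0$}\label{subsec:elliptic}

Let $\wp=-\partial\zeta$ be the Weierstrass function of $\Lambda_0$. We use the following facts \cite[Chapter XX]{WW}. Every $K_\Lambda$ with $\Lambda\subset\Lambda_0$, and hence $K$, is algebraic over $\C(\wp)$. There is a homomorphism $\eta:\Lambda_0\to\C$ with $\zeta(z+\lambda)=\zeta(z)+\eta(\lambda)$. For a basis $\lambda_1,\lambda_2$ of $\Lambda_0$, Legendre's relation reads $\lambda_1\eta(\lambda_2)-\lambda_2\eta(\lambda_1)=\pm2\pi i$.

We write $k^\phi$ for the subfield of a field $k$ fixed by $\phi$. For $s\in\Z$, the solutions of $\phi g=q^sg$ in $F$ are the constant multiples of $z^s$. In particular $F^\phi=\C$.

\begin{lem}\label{lem:elliptic}
\begin{enumerate}[(i)]
\item We have $\phi\zeta-q\zeta\in K$, and $S_0$ is stable under $\phi$ and $\partial$.
\item If $\lambda_1,\lambda_2\in\Lambda_0$ are linearly independent over $\Z$, there are $h_1,h_2\in\C z+\C\zeta$ with $h_i(z+\lambda_j)=h_i(z)+\delta_{ij}$.
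\item The function $z$ is transcendental over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functions $\zeta(qz)-q\zeta(z)$ and $\partial\zeta$ are $\Lambda_0$-periodic.

(ii) Each $h_i$ is found by solving a linear system whose determinant is $\lambda_1\eta(\lambda_2)-\lambda_2\eta(\lambda_1)$. This is a nonzero integer multiple of $2\pi i$.

(iii) A polynomial over $K_\Lambda$ having the root $z$ also has the infinitely many roots $z+\lambda$, $\lambda\in\Lambda$.
\end{proof}

\subsection{$\phi$-modules and $(\phi,\partial)$-modules}\label{subsec:modules}

A \emph{$\phi$-module} is a finite dimensional $K$-vector space $V$ with an injective additive map $\Phi:V\to V$ such that $\Phi(av)=\phi(a)\Phi v$ for $a\in K$. Since $\phi(K)=K$, the map $\Phi$ is bijective. Stable subspaces and quotients are again $\phi$-modules, and the Jordan--H\"older theorem applies.

A \emph{$(\phi,\partial)$-module} is a $\phi$-module with an additive map $\nabla:V\to V$ such that
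\begin{equation}\label{eq:connection}
\nabla(av)=\partial(a)v+a\nabla v,\qquad \nabla\Phi=q\Phi\nabla .
\end{equation}
We write a basis of $V$ as a column $e$, apply operators entrywise, and define $A\in\GL_n(K)$ and $B\in\gl_n(K)$ by $\Phi e=Ae$ and $\nabla e=Be$. Given the first rule in \eqref{eq:connection}, the map $\nabla\Phi-q\Phi\nabla$ is $\phi$-semilinear. The second rule can therefore be tested on $e$, where it becomes
\begin{equation}\label{eq:consistent}
\partial A+AB=q\phi(B)A .
\end{equation}
A pair $(A,B)$ satisfying \eqref{eq:consistent} is called \emph{consistent}. The same computation is valid for a free module over any $K$-algebra to which $\phi$ and $\partial$ extend subject to \eqref{eq:comm}.

\subsection{Twists}

For a $\phi$-module $(V,\Phi)$ and $s\in\Z$, let $V\tw{s}=(V,q^s\Phi)$.

\begin{lem}\label{lem:twist}
If $V$ and $V'$ are nonzero $\phi$-modules, then $V\simeq V'\tw{s}$ for at most one $s\in\Z$.
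\end{lem}

\begin{proof}
It suffices to show that $V\simeq V\tw{s}$ implies $s=0$. The matrix $P\in\GL_n(K)$ of such an isomorphism satisfies $AP=q^s\phi(P)A$. Thus $\phi(\det P)=q^{-ns}\det P$, so $z^{-ns}\in K$. By Lemma \ref{lem:elliptic}(iii), $s=0$.
\end{proof}

\section{Consistent systems and monodromy}\label{sec:monodromy}

\begin{prop}[{\cite[\S\S6, 8]{dSHR}}]\label{prop:monodromy}
Let $A\in\GL_n(K)$ and $B\in\gl_n(K)$ be consistent. There are $U\in\GL_n(S_0)$ and $C\in\GL_n(\C)$ such that
\[
\partial U=BU,\qquad \phi U=AUC .
\]
\end{prop}

\begin{proof}
Choose $\Lambda\subset\Lambda_0$ such that $A$ and $B$ are $\Lambda$-periodic. By a fundamental matrix on a domain we mean a meromorphic matrix $Y$ with $\partial Y=BY$ and $\det Y\not\equiv0$. Any two differ by a constant invertible factor on the right.

There is a fundamental matrix on any disc containing no pole of $B$. If $Y$ is a fundamental matrix on a domain $\Delta$, then $\partial(AY)=q\phi(B)AY$ by \eqref{eq:consistent}, so $(AY)(z/q)$ is a fundamental matrix on $q\Delta$. Hence fundamental matrices exist on discs of arbitrarily large radius. Translating by $\Lambda$, we obtain one on every disc centered at $0$. A fundamental matrix on the unit disc therefore extends to a fundamental matrix $U$ on $\C$.

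Both $(AU)(z/q)$ and $U(z+\lambda)$, for $\lambda\in\Lambda$, are again fundamental matrices on $\C$. Thus
\[
U(qz)=A(z)U(z)C,\qquad U(z+\lambda)=U(z)M(\lambda)
\]
for some $C\in\GL_n(\C)$ and some homomorphism $M:\Lambda\to\GL_n(\C)$. Replacing $z$ by $z+\lambda$ in the first equation gives $CM(\lambda)^q=M(\lambda)C$. The finite set of eigenvalues of $M(\lambda)$ is therefore stable under $\mu\mapsto\mu^q$, and so consists of roots of unity.

Taking suitable multiples of a basis of $\Lambda$, we find independent $\lambda_1,\lambda_2\in\Lambda$ with $M(\lambda_1)$ and $M(\lambda_2)$ unipotent. Their logarithms $N_1,N_2$ are commuting nilpotent matrices. With $h_1,h_2$ as in Lemma \ref{lem:elliptic}(ii), the matrix
\[
Z=\exp(h_1N_1+h_2N_2)
\]
lies in $\GL_n(S_0)$ and satisfies $Z(z+\lambda_j)=Z(z)M(\lambda_j)$. So $UZ^{-1}$ has periods $\lambda_1,\lambda_2$. It belongs to $\GL_n(K)$, and $U\in\GL_n(S_0)$.
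\end{proof}

\section{Linearization by differential forms}\label{sec:forms}

\subsection{The statement}

\begin{prop}\label{prop:forms}
Let $A\in\GL_n(K)$, and let $u\in F^n$ satisfy $\phi u=Au$. Suppose that the entries of $u$ are linearly independent and $\partial$-algebraic over $K$. Then there exist a $(\phi,\partial)$-module $\Omega$ over $K$, a nonzero $\omega\in\Omega$, and an $n\times n$ matrix $\theta$ with entries in $\Omega$, such that
\begin{equation}\label{eq:theta}
\nabla\omega=0,\qquad \Phi\omega=q\omega,\qquad \Phi(\theta)A=(\partial A)\omega+A\theta .
\end{equation}
\end{prop}

The last equation is a version of \eqref{eq:consistent} with values in $\Omega$. The following lemma will ensure that $\omega\neq0$.

\subsection{Derivations vanishing on the $\phi$-constants}

\begin{lem}\label{lem:extend}
Let $k\subset k'$ be fields of characteristic $0$, and $\phi$ an automorphism of $k'$ with $\phi(k)=k$. Every derivation $D$ of $k$ vanishing on $k^\phi$ extends to a derivation of $k'$ vanishing on $(k')^\phi$.
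\end{lem}

\begin{proof}
We recall the standard argument that $k$ and $(k')^\phi$ are linearly disjoint over $k^\phi$. If they were not, there would be a shortest relation $\sum a_ic_i=0$ with $a_i\in k$, $a_1=1$, and $c_i\in(k')^\phi$ linearly independent over $k^\phi$. Applying $\phi-1$ gives a shorter relation, so all the $a_i$ lie in $k^\phi$, a contradiction.

Thus $k\otimes_{k^\phi}(k')^\phi$ is a subring of $k'$, and $D\otimes1$ is a derivation of it. This derivation extends to the field of fractions and then, the characteristic being $0$, to $k'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:forms}}

\subsubsection{A generic fundamental matrix}

Let $t$ and the entries of the $n\times n$ matrices $X=X_0,X_1,X_2,\dots$ be independent indeterminates over $F$. Put
\[
\widetilde K=K(t,X_0,X_1,\dots)\ \subset\ \widetilde F=F(t,X_0,X_1,\dots).
\]
The fields $F$ and $\widetilde K$ are linearly disjoint over $K$. Extend $\partial$ and $\phi$ by
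\[
\partial t=0,\quad \partial X_j=X_{j+1},\qquad \phi t=qt,\quad \phi X_j=q^{-j}\partial^j(AX).
\]
The substitution in the $X_j$ is linear and block triangular, with invertible diagonal blocks $q^{-j}A$. Hence $\phi$ is an automorphism of $\widetilde K$ and of $\widetilde F$. Relation \eqref{eq:comm} holds on the generators, and therefore on $\widetilde F$.

The derivation $t\partial$ commutes with $\phi$, so it preserves $\widetilde F^\phi$. Consequently the field $\mathcal C=\widetilde F^\phi(t)$ is stable under $\partial$, as well as under $\phi^{\pm1}$. Let $\mathfrak D$ be the $\C$-vector space of derivations $D$ of $\widetilde F$ such that
\[
D(\widetilde K)\subset\widetilde K,\qquad D(\mathcal C)=0 .
\]
It is stable under $D\mapsto[\partial,D]$ and under conjugation by $\phi^{\pm1}$.

There is an element $D_0\in\mathfrak D$ which agrees with $\partial$ on $K$. Indeed, by Lemma \ref{lem:elliptic}(iii), $t\mapsto z$ embeds $K(t)$ in $F$ compatibly with $\phi$, so $K(t)^\phi=\C$. By Lemma \ref{lem:extend} we may extend $\partial|_{K(t)}$ first to a derivation of $\widetilde K$ vanishing on $\widetilde K^\phi$, and then to a derivation $D_0$ of $\widetilde F$ vanishing on $\widetilde F^\phi$. As $D_0t=0$, it lies in $\mathfrak D$.

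\subsubsection{The forms $\omega$ and $\theta$}

Call a $\C$-linear map $\alpha:\mathfrak D\to\widetilde F$ a \emph{form}. The forms make up a vector space over $\widetilde F$. For $a\in\widetilde F$ and a form $\alpha$, define forms $da$, $\Phi\alpha$ and $\nabla\alpha$ by
\begin{gather*}
(da)(D)=Da,\qquad (\Phi\alpha)(D)=\phi\bigl(\alpha(\phi^{-1}D\phi)\bigr),\\
(\nabla\alpha)(D)=\partial\bigl(\alpha(D)\bigr)-\alpha([\partial,D]).
\end{gather*}
These are the usual differential, pullback and Lie derivative. It is immediate that $d$ is a derivation vanishing on $\mathcal C$, that $\Phi$ is bijective and $\phi$-semilinear, and that
\begin{equation}\label{eq:d}
\Phi(da)=d(\phi a),\qquad \nabla(da)=d(\partial a).
\end{equation}
Both rules in \eqref{eq:connection} hold over $\widetilde F$. The first is clear, and the second follows from $\phi^{-1}[\partial,D]\phi=q[\partial,\phi^{-1}D\phi]$.

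Let $\mathcal E$ be the space of forms with values in $\widetilde K$. It is stable under $\Phi$ and $\nabla$, and it contains
\[
\omega=\frac{d\wp}{\partial\wp}\qquad\text{and the entries of}\qquad\theta=dX\cdot X^{-1}.
\]
We have $\omega\ne0$, because $\omega(D_0)=1$. For $D\in\mathfrak D$, the derivations $D$ and $\omega(D)\partial$ agree on $\C(\wp)$, hence on its algebraic extension $K$. In other words,
\[
da=(\partial a)\omega\qquad(a\in K).
\]
Taking $a=\wp$ in \eqref{eq:d}, we get
\[
\phi(\partial\wp)\Phi\omega=q\phi(\partial\wp)\omega,\qquad (\partial^2\wp)\omega+(\partial\wp)\nabla\omega=(\partial^2\wp)\omega .
\]
So $\Phi\omega=q\omega$ and $\nabla\omega=0$. Moreover
\[
\Phi\theta=d(AX)\cdot(AX)^{-1}=\bigl((\partial A)\omega+A\theta\bigr)A^{-1}.
\]
This proves \eqref{eq:theta}. It remains to place $\omega$ and the entries of $\theta$ in a finite dimensional $K$-space stable under $\Phi$ and $\nabla$.

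\subsubsection{Finite dimensionality}

Choose $r$ such that the field $K(u,\partial u,\dots,\partial^ru)$ is stable under $\partial$. Such an $r$ exists. For an entry $g$ of $u$, let $\partial^sg$ be the first derivative that is algebraic over $K(g,\dots,\partial^{s-1}g)$. Differentiating its minimal equation gives $\partial^{s+1}g\in K(g,\dots,\partial^sg)$, and we take for $r$ the largest of these $s$.

Let $\Omega\subset\mathcal E$ be the $K$-span of $\omega$ and the entries of $\theta,\nabla\theta,\dots,\nabla^r\theta$, and let $F\Omega$ be its $F$-span in the space of forms. The vector $X^{-1}u$ is fixed by $\phi$, so $d(X^{-1}u)=0$, that is, $du=\theta u$. Applying $\nabla^j$ gives
\begin{equation}\label{eq:leibniz}
d(\partial^ju)=\sum_{i=0}^{j}\binom ji(\nabla^i\theta)\,\partial^{j-i}u .
\end{equation}
The set $\{a\in F : da\in F\Omega\}$ is a subfield of $F$. It contains $K$ and, by \eqref{eq:leibniz}, the entries of $u,\partial u,\dots,\partial^ru$. It therefore contains the entries of $\partial^{r+1}u$. Now \eqref{eq:leibniz} with $j=r+1$ shows that
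\begin{equation}\label{eq:top}
\sum_{k=1}^n u_k\,\nabla^{r+1}\theta_{ik}\in F\Omega\qquad(1\le i\le n).
\end{equation}

The multiplication map from $F\otimes_K\mathcal E$ to the space of forms is injective. Indeed, suppose that $\sum b_k\alpha_k=0$, with $\alpha_k\in\mathcal E$ and with $b_k\in F$ linearly independent over $K$. The $b_k$ remain independent over $\widetilde K$, so $\alpha_k(D)=0$ for all $k$ and all $D\in\mathfrak D$.

Thus \eqref{eq:top} says that $\sum_k u_k\otimes\nabla^{r+1}\theta_{ik}$ vanishes in $F\otimes_K(\mathcal E/\Omega)$. Since the $u_k$ are linearly independent over $K$, every $\nabla^{r+1}\theta_{ik}$ lies in $\Omega$. Hence $\Omega$ is stable under $\nabla$. By \eqref{eq:theta}, it then contains $\Phi\omega$ and the entries of $\Phi\nabla^j\theta=q^{-j}\nabla^j\Phi\theta$, so it is stable under $\Phi$ too. \qed

\section{$\partial$-integrability}\label{sec:integrability}

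\subsection{Integrability over the ring $R$}

Let $R=S_0[\ell]$ be the polynomial ring in an indeterminate $\ell$, and set
\[
\phi\ell=\ell-1,\qquad \partial\ell=0 .
\]
Relation \eqref{eq:comm} holds on $R$. As usual for difference equations, the formal logarithm $\ell$ serves to turn generalized eigenvectors into eigenvectors.

\begin{prop}\label{prop:B}
Under the hypotheses of Proposition \ref{prop:forms}, there is a matrix $B\in\gl_n(R)$ such that $(A,B)$ is consistent.
\end{prop}

\begin{proof}
Let $\Omega,\omega,\theta$ be given by Proposition \ref{prop:forms}. On the $K$-linear maps $\rho:\Omega\to R$, consider the operator $T\rho=q\,\phi\circ\rho\circ\Phi^{-1}$. It satisfies $T(a\rho)=\phi(a)T\rho$ for $a\in R$. It suffices to find $\rho$ with
\[
T\rho=\rho,\qquad \rho(\omega)=1 .
\]
For then $\rho\Phi=q\phi\rho$, and applying $\rho$ to the last equation of \eqref{eq:theta} gives \eqref{eq:consistent} with $B=\rho(\theta)$.

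Let $H$ be the $\C$-space of $K$-linear maps $\rho:\Omega\to S_0$ with $\rho\nabla=\partial\rho$. If $e$ is a basis of $\Omega$ and $\nabla e=B_\Omega e$, then $\rho\mapsto\rho(e)$ identifies $H$ with the space of solutions of $\partial y=B_\Omega y$ over $S_0$. By Proposition \ref{prop:monodromy}, this space is spanned over $\C$ by the columns of an invertible matrix. So $H$ is finite dimensional and, as $\omega\neq0$, some element of $H$ is nonzero on $\omega$.

The commutation rules \eqref{eq:comm} and \eqref{eq:connection} show that $T$ preserves $H$. For $\rho\in H$ we have $\rho(\omega)\in\C$, because $\nabla\omega=0$, and then $(T\rho)(\omega)=\rho(\omega)$, because $\Phi\omega=q\omega$. Put $N=T-1$, acting on $H$. Evaluation at $\omega$ is thus a nonzero linear functional on $H$ which vanishes on $NH$. Since $H=\ker N^m\oplus N^mH$ for large $m$, there is $\rho_0\in H$ with $N^m\rho_0=0$ and $\rho_0(\omega)=1$. Let
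\[
\rho=\sum_{j=0}^{m-1}\binom{\ell}{j}N^j\rho_0 .
\]
Then $\rho(\omega)=1$, and by Pascal's rule
\[
T\rho=\sum_{j=0}^{m-1}\binom{\ell-1}{j}(N^j+N^{j+1})\rho_0=\rho .\qedhere
\]
\end{proof}

\subsection{From $R$ back to $K$}

Differentiation twists a $\phi$-module by negative integers, while the composition factors of $R$ involve only non-negative twists. This is the reason for the next result.

\begin{thm}\label{thm:embed}
Let $W\subset F$ be a finite dimensional $\phi$-stable $K$-subspace spanned by $\partial$-algebraic elements. Then $W$ is isomorphic to a $\phi$-submodule of a $(\phi,\partial)$-module over $K$.
\end{thm}

\begin{proof}
Choose a basis $u$ of $W$ consisting of $\partial$-algebraic elements. Write $\phi u=Au$, and let $B$ be given by Proposition \ref{prop:B}. On the free $R$-module $R\otimes_KW$, with basis $e=1\otimes u$, let $\Phi=\phi\otimes\phi$, and define $\nabla$ by $\nabla e=Be$ and the Leibniz rule. Then $\nabla\Phi=q\Phi\nabla$ by \S\ref{subsec:modules}. Identify $W$ with $1\otimes W$, and put
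\[
W_r=W+\nabla W+\dots+\nabla^rW .
\]
By \eqref{eq:connection}, this is a finite dimensional $\Phi$-stable $K$-subspace. It suffices to show that $W_r=W_{r-1}$ for some $r\ge1$, since $W_{r-1}$ is then stable under $\nabla$.

Let $R_d\subset R$ be the $K$-span of the monomials $z^a\zeta^b\ell^c$ with $a+b+c\le d$. By Lemma \ref{lem:elliptic}(i), $\phi$ multiplies such a monomial by $q^{a+b}$, modulo $R_{d-1}$. So $R_d$ is a $\phi$-module, and its composition factors are of the form $(K,q^j\phi)$ with $j\ge0$. Each $W_r$ is contained in some $R_d\otimes_KW$. Therefore every composition factor of $W_r$ is isomorphic to some $V'\tw{j}$, where $V'$ is a composition factor of $W$ and $j\ge0$.

On the other hand, $\nabla^r$ induces a $K$-linear surjection $W\to W_r/W_{r-1}$. As $\Phi\nabla^r=q^{-r}\nabla^r\Phi$, it makes $W_r/W_{r-1}$ a quotient of $W\tw{-r}$. If $W_r\ne W_{r-1}$, there are consequently composition factors $V,V'$ of $W$ and an integer $j\ge0$ such that $V\tw{-r}\simeq V'\tw{j}$, that is,
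\[
V\simeq V'\tw{r+j}.
\]
There are finitely many pairs $(V,V')$, and by Lemma \ref{lem:twist} each allows at most one value of $r+j$. Hence $W_r=W_{r-1}$ for large $r$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:conclusion}

\subsection{Solutions in Laurent series}

\begin{lem}\label{lem:laurent}
Let $A\in\GL_n(K)$ and $C\in\GL_m(\C)$, and let $Y$ be an $n\times m$ matrix over $F$, of rank $n$, with $\phi Y=AYC$. Every solution $u\in F^n$ of $\phi u=Au$ can be written $u=Yc$ with $c\in\C[z,z^{-1}]^m$.
\end{lem}

\begin{proof}
Since $Y$ has rank $n$, we can write $u=Yb$ with $b=\sum_{j\ge j_0}b_jz^j$ and $b_j\in\C^m$. The $\C$-linear operator $\Psi x=C\phi(x)$ on $F^m$ satisfies $Y\Psi x=A^{-1}\phi(Yx)$. Hence $Y\Psi^kb=u$ for all $k\ge0$, and so $Yp(\Psi)b=u$ for every complex polynomial $p$ with $p(1)=1$.

On the coefficient of $z^j$, the operator $\Psi$ acts as $q^jC$. Decompose $b_j$ along the generalized eigenspaces of $q^jC$, and let $c_j$ be its component for the eigenvalue $1$. Only finitely many of the matrices $q^jC$ have this eigenvalue, so $c=\sum c_jz^j$ is a Laurent polynomial.

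Let $J>j_0$. On the finite dimensional space $z^{j_0}\C[[z]]^m/z^J\C[[z]]^m$, the projection to the generalized eigenspace of $\Psi$ for the eigenvalue $1$ is given by $p(\Psi)$, for some polynomial $p$ with $p(1)=1$. Therefore
\[
u-Yc=Y\bigl(p(\Psi)b-c\bigr)\in z^J\,Y\,\C[[z]]^m .
\]
As $J$ is arbitrary, $u=Yc$.
\end{proof}

\subsection{End of the proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $f\in F$ satisfy $\sum_{i=0}^{k}a_i\phi^if=0$, where the $a_i\in K$ are not all zero. Then $f$ is $\partial$-algebraic over $K$ if and only if $f\in S$.
\end{thm}

\begin{proof}
The field $K(z,\zeta)$ is stable under $\partial$ and has transcendence degree at most $2$ over $K$. So every element of $S$ is $\partial$-algebraic.

Conversely, let $f\ne0$ be $\partial$-algebraic, and let $W$ be the $K$-span of the $\phi^if$, $i\ge0$. It is $\phi$-stable, and finite dimensional because of the difference equation. By \eqref{eq:comm}, each $\phi^if$ is $\partial$-algebraic. Theorem \ref{thm:embed} therefore embeds $W$ in a $(\phi,\partial)$-module $\widehat W$, of dimension $m$, say.

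Choose a basis $u\in F^n$ of $W$, write $\phi u=Au$, and complete the image of $u$ to a basis of $\widehat W$. In this basis the matrix of $\Phi$ is
\[
\widehat A=\begin{pmatrix}A&0\\ \ast&\ast\end{pmatrix}.
\]
Proposition \ref{prop:monodromy}, applied to $\widehat W$, gives $U\in\GL_m(S_0)$ and $C\in\GL_m(\C)$ with $\phi U=\widehat AUC$. The first $n$ rows of $U$ form a matrix $Y$ over $S_0$, of rank $n$, with $\phi Y=AYC$. By Lemma \ref{lem:laurent}, the entries of $u$ lie in $S_0[z^{-1}]=S$. Hence $f\in W\subset S$.
\end{proof}

\end{document}
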